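# Leading Singularities and Signs of the Virial Series for Hard Spheres in High Dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that, for hard spheres in high dimension $D$, every singularity on the circle of convergence of the virial series lies near the point $2B_2\rho=-1$ of the negative real axis, at a distance which tends to zero as $D\to\infty$. For each fixed large $D$ we deduce that nearly all ratios $B_{k+1}/B_k$ are close to $-2B_2$ in windows of arbitrarily high orders, so that the negative virial coefficients have positive upper density. The main step is to continue the equation of state across the rest of the circle.

## 1 Introduction

For hard spheres of diameter $\sigma$ in $D$ dimensions, the pressure at small density $\rho$ is
$$\frac{P}{k_BT}=\sum_{k\ge1}B_k\rho^k,\qquad B_1=1, \tag{1}$$
where $2B_2$ is the volume of a ball of radius $\sigma$. We write $R$ for the radius of convergence, and call the singular points on $|\rho|=R$ the leading singularities. They govern the size and sign of $B_k$ at large $k$.

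Ree and Hoover [1] found that $B_4$ becomes negative at $D=8$. Clisby and McCoy [2,3] computed the coefficients through $B_{10}$ for $D\le8$ and found negative even coefficients for $D\ge5$. They took this as evidence that the leading singularity is off the positive axis in those dimensions. Wheatley [4] later reached $B_{12}$ for $D=3$, and Zhang and Pettitt [5] reached $B_{64}$ in high dimensions.

Two difficulties remain. First, as stressed in [3], finitely many coefficients cannot locate a singularity. Second, the ring approximation [6] predicts a singularity at $2B_2\rho=-1$, but it takes $D\to\infty$ at fixed order, whereas $R$ is determined by $k\to\infty$ at fixed $D$. The following theorem takes the limits in the required order.

**Theorem 1.** For every $\delta>0$ there is a $D_0$ such that the following hold for each $D\ge D_0$.

(a) $R$ is finite, and every leading singularity $\rho$ satisfies $|2B_2\rho+1|<\delta$.

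(b) Let $N\to\infty$ along any sequence for which $|B_N|^{1/N}\to1/R$. For all large $N$ in the sequence,
$$\left|\frac{B_{k+1}}{2B_2B_k}+1\right|<\delta$$
for all but a fraction $\delta$ of the orders $k$ with $|k-N|\le D^{-7}N$.

Such sequences exist by the Cauchy–Hadamard formula. The signs therefore alternate through most of each window, and the negative coefficients have positive upper density.

Section 2 fixes notation and states two propositions. Section 3 proves the first, on complex fugacity, and Section 4 proves the second, an upper bound on $R$. Section 5 compares them with earlier work. Theorem 1 is deduced in Section 6, and Section 7 lists what remains open.

## 2 Virial Expansion

We set $k_BT=\sigma=1$ and scale Lebesgue measure so that the open unit ball $V_x$ about $x$ has measure one. Thus $2B_2=1$. Let $K_x$ be the indicator of $V_x$. We write $K$ both for $K_0$ and for convolution with it.

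Throughout, $D$ is large and $\theta\in(0,1/10]$ is fixed. The symbol $\varepsilon$ denotes any nonnegative bound which is $O(D^{-j})$ for every $j$, uniformly in all parameters except $\theta$.

Let $\Lambda$ be a periodic cube of side at least 10. For a complex fugacity $w\in L^1(\Lambda)$ the partition function is
$$Z(w)=\sum_{m\ge0}\frac1{m!}\int\pi_w(Y)\,dY,\qquad \pi_w(Y)=\prod_iw(y_i)\prod_{i<j}\bigl(1-K(y_i-y_j)\bigr),$$
where $Y=(y_1,\dots,y_m)$. With $f_Y=\prod_i(1-K_{y_i})$, expanding the product gives
$$Z(w+g)=\sum_{m\ge0}\frac1{m!}\int\pi_g(Y)\,Z(wf_Y)\,dY. \tag{2}$$
At constant fugacity $z$ the density is $\rho_\Lambda(z)=zZ(zf_y)/Z(z)$. Define
$$\Omega=\{\zeta\in\mathbb C:\ |\zeta|\le1+D^{-6},\ |1+\zeta|\ge\theta\},\qquad \eta=D^{-7}.$$

**Proposition 2.** For $D\ge D_0(\theta)$, all $\Lambda$ and all $\zeta\in\Omega$, we have $Z(\zeta e^\zeta)\ne0$ and $|\rho_\Lambda(\zeta e^\zeta)-\zeta|\le2\eta$.

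**Proposition 3.** $R\le1+\varepsilon$.

The margin $D^{-6}$ in $\Omega$ exceeds both errors, which is what allows us to cross the circle of convergence. The following facts are proved in Appendix A.

**Lemma 4.**

(i) $(K*K)(x)\le e^{-D|x|^2/8}$.

(ii) $-\kappa/2\le\hat K\le1$, where $\kappa=0.9^D$.

(iii) For $\zeta\in\Omega$, the operator $(1+\zeta K)^{-1}$ has norm at most $C_\theta D^6$ on $L^\infty(\Lambda)$.

## 3 Method for Complex Fugacity

We maximize $\log|Z|$ minus a penalty over a family of nonuniform fugacities, and show that the optimum is the constant $z=\zeta e^\zeta$. Since $Z$ does not vanish identically on the family, it cannot vanish there. In this section constants depend only on $\theta$, and pointwise statements hold almost everywhere.

### 3.1 The Variational Problem

Define a norm on $\mathbb C=\mathbb R^2$ by
$$\|\xi\|_*=\sup_{b\in\mathbb R\setminus\{0\}}\frac{|\operatorname{Im}[\xi(e^{-ib}-1)]|}{|b|}.$$
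Then $\|\xi\|_*\le|\xi|$, strictly unless $\xi$ is real. So $\|\zeta\|_*<1$ on the compact set where $|\zeta|\le1$, $|1+\zeta|\ge\theta$ and $\operatorname{Re}\zeta\le\frac12$.

For $M\ge1$ put $\tilde\zeta=\zeta-|\zeta|^2/(2M)$. If $|\zeta|\le1$ and $\operatorname{Re}\zeta\ge\frac12$, then $|\tilde\zeta|^2\le1-1/(4M)$. We can therefore fix $M\ge50\theta^{-4}$ and $c>0$, depending only on $\theta$, such that for large $D$
$$\|\tilde\zeta\|_*\le1-c\qquad(\zeta\in\Omega). \tag{3}$$

For each $x\in\Lambda$ we define *problem $x$*. Let $E$ be the open ball of radius $\frac12$ about $x$, and let $\chi$ be the indicator of its complement. The variables are a complex function $h$, a real function $J$ and a complex number $s$. Set
$$a=(K+\kappa)J,\qquad u=1+h-sK_x,\qquad w=z\chi e^{-a}u .$$
Subject to $|s|\le1/\eta$ and $a\ge-5$ off $E$, we maximize
$$\Phi=\log|Z(w)|-\operatorname{Re}\Bigl[\zeta\Bigl(\int h-s-\int a\Bigr)\Bigr]-M\|h\|_2^2-\frac12\int Ja-\eta\|h\|_1-\eta\|J\|_1-C_*\eta|s|.$$
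The constant $C_*$ is chosen in Section 3.3, and no estimate before that choice depends on it. The *basic problem* is the same with $E=\emptyset$ and $s=0$.

Since $\log|Z(w)|\le\|w\|_1$ and $\int Ja\ge\frac\kappa2\|J\|_2^2$, the function $\Phi$ is bounded above. It is finite at $h=-1$, $J=s=0$. If we give it the value $-\infty$ when $h$ or $J$ is not in $L^2$, it is upper semicontinuous on a closed subset of $L^1\times L^1\times\mathbb C$.

Ekeland's principle [7] now gives a point within $e^{-D}$ of the supremum, from which no admissible move gains more than $e^{-D}$ times the distance moved. Call such a point *optimal*. At an optimal point $Z(w)\ne0$, and we define
$$Q(y)=z\chi(y)e^{-a(y)}\frac{Z(wf_y)}{Z(w)},\qquad p=Q-\zeta,\qquad n=uQ,\qquad \phi=a+K(n-\zeta).$$
Here $n$ is the density at fugacity $w$. Varying $h$ gives
$$|p-2M\bar h|\le\eta+\varepsilon. \tag{4}$$
Comparing $h$ with $h+g$ and using (4), we obtain for every $g\in L^2$
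$$|Z(w+z\chi e^{-a}g)|\le|Z(w)|\exp\Bigl(\operatorname{Re}\int Qg+3\eta\|g\|_1+M\|g\|_2^2\Bigr). \tag{5}$$

For $y\notin E$, Lemma 4(i) gives $|V_x\cap V_y|\le e^{-D/32}$. Replacing $h$ by $-1+sK_x$ on $V_y$ turns $w$ into $wf_y$. The increase in the penalty, including Ekeland's term, is at most $C+\int_{V_y}(C|h|-M|h|^2)\le C'$. Hence $|Z(wf_y)|\le C|Z(w)|$. When $s=0$ this argument also applies to $y\in E$. Together with (4) it gives
$$|Q|,\ |h|\le C,\qquad |u|\le C/\eta,\qquad (K|u|^2)(y)\le C\quad(y\notin E). \tag{6}$$

### 3.2 Factorization

**Lemma 5.** At an optimal point there is a function $\gamma$, with $0\le\gamma\le C$ and $K\gamma\le\varepsilon$ everywhere, such that
$$Q=\zeta e^{-\phi}+O(\eta+\gamma)\quad\text{off }E. \tag{7}$$

*Proof.* Put $r(Y)=\pi_w(Y)Z(wf_Y)/Z(w)$. By (2),
$$\frac{Z(wf_y)}{Z(w)}=\sum_m\frac{(-1)^m}{m!}R_m(y),\qquad R_m(y)=\int_{V_y^m}r(Y)\,dY. \tag{8}$$
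Only configurations $Y$ avoiding $E$ contribute. For these, $u(f_Y-1)$ has $L^1$ norm and squared $L^2$ norm at most $Cm$. So (5) gives $|r(Y)|\le C^m\prod|u(y_i)|$, and $|R_m(y)|\le C^m$ for $y\notin E$.

Next apply (5) to $u(f_Y-1)+\tau g$, where $|\tau|\le1$ and $\eta\|g\|_1+\|g\|_2\le1$. Cauchy's estimate in $\tau$ shows that
$$\Delta_Y(y')=z\chi(y')e^{-a(y')}\frac{Z(wf_Yf_{y'})}{Z(w)}-Q(y')\frac{Z(wf_Y)}{Z(w)}$$
satisfies $|\int\Delta_Yg|\le C^{m+1}(\eta\|g\|_1+\|g\|_2)$ for all $g$. Let $S$ be the set where $|\Delta_Y|>2C^{m+1}\eta$. Taking $g=1_S\overline{\Delta_Y}/|\Delta_Y|$ gives $2\eta|S|\le\eta|S|+|S|^{1/2}$, so $|S|\le\eta^{-2}$.

Let $S_Y$ be the union of $S$ and the balls $V_{y_i}$, with $S_Y=\emptyset$ if $Y$ meets $E$. We have
$$r(Y,y')=f_Y(y')\bigl[r(Y)n(y')+\pi_w(Y)u(y')\Delta_Y(y')\bigr].$$
For $y\notin E$ it follows that
$$|R_{m+1}(y)-R_m(y)\,Kn(y)|\le C^{m+1}\eta+(C/\eta)^{m+1}\psi_m(y), \tag{9}$$
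where $\psi_m(y)$ is the probability that $y'\in S_Y$ when $y_1,\dots,y_m,y'$ are independent and uniform in $V_y$.

We now bound $K\psi_m(v)$ for any $v$ and for $m\le m_0=\lfloor\frac14\log D\rfloor$. Choose $y$ uniformly in $V_v$. Given $Y$, the point $y$ is uniform on $I=V_v\cap\bigcap_iV_{y_i}$. The density of $Y$ is $|I|$, and its support has measure at most $2^{Dm}$. Hence $|I|\ge2^{-D(m+1)}$ except with probability $2^{-D}$.

In that case the conditional density $K1_I/|I|$ of $y'$ has squared $L^2$ norm
$$|I|^{-2}\int_I\int_I(K*K)(y-y'')\,dy\,dy''\le\frac{2^{-D(m+2)}}{|I|}+\exp(-D4^{-m-2}/8)\le2e^{-\sqrt D},$$
where we split the integral at $|y-y''|=2^{-m-2}$. Since $|S_Y|\le\eta^{-2}+m$, the Cauchy–Schwarz inequality gives $K\psi_m\le e^{-\sqrt D/3}$.

As $(C/\eta)^{m_0+1}=\exp O(\log^2D)$, the last term of (9) has average at most $\varepsilon$ over every unit ball. Iterate (9) for $m<m_0$ and substitute in (8). The terms with $m>m_0$ contribute at most $\sum_{m>m_0}C^m/m!\le\varepsilon$. Thus $Z(wf_y)/Z(w)=e^{-Kn(y)}+O(\eta+\gamma(y))$ with $K\gamma\le\varepsilon$. Both main terms are bounded, so we may take $\gamma\le C$. Multiplying by $ze^{-a}$ gives (7). ∎

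### 3.3 Bounds at an Optimal Point

Under a variation $j$ of $J$, the smooth part of $\Phi$ has derivative
$$-\int j\operatorname{Re}[\phi+\kappa(n-\zeta)],$$
and $\kappa|n-\zeta|\le\varepsilon$ by (6). Variations $j\ge0$ are always admissible, so $\operatorname{Re}\phi\ge-\eta-\varepsilon$.

By (7) and (4), both $|Q|$ and $|h|$ are then at most $1.1+C\gamma$. Hence $K|n|\le2.4$ and $a\ge-4$ off $E$. When $s=0$ these two bounds hold on $E$ as well. The constraint on $a$ is therefore inactive, and variations of both signs give
$$|\operatorname{Re}\phi|\le\eta+\varepsilon.$$

Put $b=\operatorname{Im}\phi=K\operatorname{Im}(n-\zeta)$. Substituting (4) and (7) in $n-\zeta=p+hQ-sK_xQ$, we find that off $E$
$$n-\zeta=\tilde\zeta(e^{-ib}-1)+O(\eta+\gamma+|s|K_x).$$
On $E$, which has measure at most $2^{-D}$, we have $n=0$. Apply $K$ at a point outside $E$ and use (3). This gives $\sup_{E^c}|b|\le(1-c)\sup_{E^c}|b|+C\eta$. Consequently
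$$\phi=O(\eta)\ \text{ off }E,\qquad K|p|,\ K|h|\le C_1\eta,\qquad K|h|^2\le C\eta^2, \tag{10}$$
where the averaged bounds hold everywhere.

Now choose $C_*=C_1+1$. In problem $x$ the smooth part of $\Phi$ has differential $-\operatorname{Re}[Kp(x)\,ds]$. If $s\ne0$, moving $s$ towards zero would gain at a rate of at least $\eta$, contradicting optimality. Hence $s=0$.

The pair $(h,J)$ is then admissible for the basic problem. Since $E$ holds at most one particle, restoring the fugacity on $E$ multiplies $Z$ by $1+O(2^{-D})$, by (2). We conclude that for every $x$
$$\sup\Phi_{\text{problem }x}\le\sup\Phi_{\text{basic}}+\varepsilon. \tag{11}$$

### 3.4 Proof of Proposition 2

Take an optimal point $(h,J)$ of the basic problem. We first use (11) to improve the error in (7). Fix $x$, let $\chi$ be as in problem $x$, and put
$$F(s)=e^{sKn(x)}\,\frac{Z(\chi w(1-sK_x))}{Z(w)}.$$
The fugacity in the numerator is that of the point $(h(1-sK_x),J,s)$ in problem $x$. For $|s|\le1/\eta$, (10) shows that its penalty exceeds that of $(h,J)$ by $-\operatorname{Re}(\zeta s)+O(1)$. Also $Kn(x)=\zeta+O(\eta)$. So (11) gives $|F(s)|\le C$ on $|s|\le1/\eta$.

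For $|s|\le1$, the factor $\chi$ changes $F$ by $O(2^{-D})$, by (2) and the bound $|r(Y)|\le C^m$. Thus $F(0)=1+O(\varepsilon)$ and $F'(0)=O(\varepsilon)$. Cauchy's estimates for the remaining Taylor coefficients give $F(1)=1+O(\eta^2)$, that is, $Q=\zeta e^{-\phi}+O(\eta^2)$. Hence, pointwise,
$$p=-\zeta\phi+O(\eta^2),\qquad h=O(\eta). \tag{12}$$

Let $g=J+\zeta h$ and $\mathcal T=(1+\zeta K)^{-1}(K+\kappa)$. The definition of $\phi$ now gives $(1+\zeta K)\phi=(K+\kappa)g+O(\eta^2)$. By Lemma 4(iii),
$$\phi=\mathcal Tg+O(D^6\eta^2). \tag{13}$$

Scaling $J$, and separately $h$, towards zero gives
$$-\int J\operatorname{Re}\phi\ge(\eta-\varepsilon)\|J\|_1,\qquad \operatorname{Re}\int hp\ge2M\|h\|_2^2+(\eta-\varepsilon)\|h\|_1 .$$
Add these and use (12), (13) and $D^6\eta\to0$:
$$-\operatorname{Re}\int g\,\mathcal Tg\ge2M\|h\|_2^2+\tfrac12\eta(\|J\|_1+\|h\|_1). \tag{14}$$

On $\Omega$ we have $\operatorname{Re}(1+\zeta\hat K)\ge\theta^2/3$ and $|1+\zeta\hat K|\le3$. Since $\hat K+\kappa>0$, the multiplier of $\mathcal T$ satisfies $\operatorname{Re}\hat{\mathcal T}\ge\theta^2|\hat{\mathcal T}|/9$ and $|\zeta|^2|\hat{\mathcal T}|\le9/\theta^2$.

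Put $X_1=\||\mathcal T|^{1/2}J\|_2$ and $X_2=\||\mathcal T|^{1/2}\zeta h\|_2$. As $J$ is real, the left side of (14) is at most
$$-\tfrac19\theta^2X_1^2+2X_1X_2+X_2^2\le10\theta^{-2}X_2^2\le90\theta^{-4}\|h\|_2^2 .$$
Since $M\ge50\theta^{-4}$, this forces $h=J=0$. So $w=z$ and $Z(z)\ne0$, and (4) gives $|\rho_\Lambda(z)-\zeta|\le2\eta$. ∎

## 4 Method for Negative Fugacity

We show that a high derivative of the contact value of the pair distribution function diverges at a negative density. The auxiliary notation of Section 3 is no longer in use.

### 4.1 Clusters and Paths

Put $z=-t$. The sum of connected Mayer graphs on $m$ given points has sign $(-1)^{m-1}$, and the fugacity series has a radius $t_c\in[1/e,1]$ [8]. Let $0<t<t_c$. Weighting the modulus of that sum by $t^m/m!$ defines a positive measure $\mathcal M$ on finite subsets of $\mathbb R^D$, which we call clusters.

Let $-q_A(x)$ be the density when the set $A$ is forbidden, and let $q=q_\emptyset$. Then $q_A(x)$ is the $\mathcal M$-density of clusters containing $x$ and avoiding $A$. By (2),
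$$q_A(x)=1_{x\notin A}\,e^{\ell_A(x)},\qquad \ell_A(x)=\log t+\mathcal M(\text{avoid }A,\text{ meet }V_x). \tag{15}$$
The last term has nonnegative coefficients in $t$, and they decrease as $A$ grows. Sorting clusters by their point nearest to $x$ gives the recursion of Michelen and Perkins [9],
$$\ell_A(x)=\log t+\int_{V_x}q_{A\cup V(x,y)}(y)\,dy, \tag{16}$$
where $V(x,y)$ is the open ball about $x$ of radius $|y-x|$.

The pair distribution function is $g=(1-K)e^{-m}$, where $m(x)=\mathcal M(\text{meet }V_0\text{ and }V_x)$. Define
$$H=1-g,\qquad G=qH=q-q_{V_0},\qquad G_0=\delta_0+G,\qquad \Gamma_j=G^{*j},$$
with $\Gamma_0=\delta_0$ the unit point mass. We record three facts.

- Counting cluster points in $V_x$ gives $m\le K*G$, so $H\le K+K*G$.
- $\hat G\ge-1$, because $q(1+\hat G(k))$ is the $\mathcal M$-integral per unit volume of $|\sum_ye^{ik\cdot y}|^2$, the sum running over the cluster.
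- If $A'\subset\bigcup_jV_{a_j}$, then by (15) and the union bound for $\mathcal M$,
$$q_A(x)\ge q_{A\cup A'}(x)\ge q_A(x)\Bigl(1-\sum_jH(x-a_j)\Bigr). \tag{17}$$

A path $\omega=(x_0,\dots,x_T)$ has $|\omega|=T$ steps, each shorter than one. Put $A(\omega)=\bigcup_{i<T}V(x_i,x_{i+1})$, and let $q(\omega)$ and $\ell(\omega)$ be the values of $q_{A(\omega)}$ and $\ell_{A(\omega)}$ at $x_T$. With $\omega_i=(x_0,\dots,x_i)$, define $W(\omega)=\prod_{i=1}^Tq(\omega_i)$. Let $c_T(x)$ be the integral of $W$ over paths of $T$ steps from $0$ to $x$.

By (17), cutting a path into pieces can only increase its weight, so $c_{T+T'}\le c_T*c_{T'}$. Moreover
$$G=\sum_{T\ge1}c_T. \tag{18}$$
To see this, replace $t$ by $te^{\tau f(x)}$ in (15) and (16), with $f\ge0$ bounded. The derivative $X_A=\partial_\tau\ell_A$ at $\tau=0$ is bounded and nonnegative. It satisfies $X_\emptyset=f+G*f$ and $X_A(x)=f(x)+\int_{V_x}(qX)_{A\cup V(x,y)}(y)\,dy$. Iterating with $f=1$ shows that $\sum_T\|c_T\|_1<\infty$. The remainder in the iteration thus tends to zero for every $f$, which gives (18).

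### 4.2 Bounds on Path Sums

**Lemma 6.** Let $\tilde G=K+G$. Uniformly in $t<t_c$:

(i) $q\le1+\varepsilon$ and $\|c_T\|_1\le1+\varepsilon$, and $\|c_T\|_2\le T^{-D/20}$ for $T\ge2$.

(ii) $\|\tilde G\|_2\le4$, $\|\tilde G^{*j}\|_2\le\varepsilon$ for $2\le j\le10$, and $\|\tilde G^{*j}\|_\infty\le\varepsilon$ for $3\le j\le10$.

(iii) $(\tilde G*\tilde G)(x)\le\varepsilon$ and $H(x)\le\varepsilon$ for $|x|\ge1$.

At $t=t_c$ we also have $\|c_T\|_1\ge1$ for every $T$. In particular $q_c=q(t_c)$ lies in $[1,1+\varepsilon]$.

*Proof.* Suppose first that $q\le2$ and $\sup_T\|c_T\|_1\le2$. The sharp form of Young's inequality [10] gives
$$\|f*f\|_2\le\bigl((4/3)^{3/4}4^{-1/4}\bigr)^D\|f\|_{4/3}^2\le0.88^D\|f\|_1\|f\|_2 .$$
Starting from $c_1\le2K$ and doubling, we get $\|c_T\|_2\le4(2\cdot0.88^D)^{\lfloor\log_2T\rfloor}$. This gives the $L^2$ bound in (i).

For (ii), expand by (18), and bound the longest factor in $L^2$ and the others in $L^1$. When all factors are $K$ or $c_1$, use $\|K*K\|_2\le0.88^D$. The bounds in $L^\infty$ follow by Cauchy–Schwarz. Part (iii) follows from $\tilde G*\tilde G\le9K*K+\varepsilon$ and Lemma 4(i).

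Join two paths of $T$ steps and apply (17). Cutting the paths at the two points in each correction term gives
$$\|c_T\|_1^2-\|c_{2T}\|_1\le4(G*G*H)(0)\le\varepsilon .$$
Hence $\sup_T\|c_T\|_1\le1+\varepsilon$. Since $G=q$ on $V_0$, also $q\le\|c_1\|_1+\sum_{T\ge2}\|c_T\|_2\le1+\varepsilon$. Both $q$ and $\sup_T\|c_T\|_1$ are continuous on $[0,t_c)$ and vanish at zero. They therefore never reach 2, and (i)–(iii) hold for all $t<t_c$.

If some $\|c_T\|_1<1$ at $t_c$, then $\|G\|_1<\infty$ there by submultiplicativity. The functions $X_A$ for $f=1$ are then uniformly bounded at $t_c$. For small $\tau>0$, the functions $q_Ae^{2\tau X_A}$ form a supersolution of (15) and (16) at $t_ce^\tau$, because
$$\tau+2\tau(X_A-1)+O(\tau^2)\le2\tau X_A .$$
The series for $q_A$ is the increasing limit of the iterates of this recursion from zero. It would thus converge beyond $t_c$, a contradiction. ∎

From now on $t$ is close enough to $t_c$ that $q\ge\frac12$, so $H\le2G$. In the rest of this section, $C$ and $O(\cdot)$ may depend on $D$ but not on $t$, and $o(\cdot)$ refers to $t\uparrow t_c$ at fixed $D$.

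Let $I_j=\int|\hat G|^j$, with the measure used in Fourier inversion. By Lemma 6, $I_j$ is bounded for $2\le j\le20$. On the other hand,
$$\Gamma_j\ge\sum_T\binom{T-1}{j-1}c_T. \tag{19}$$
At $t_c$ we have $\|c_T\|_2\ge T^{-D/2}$, since $c_T$ is supported in a set of measure $T^D$. So $I_{2j}=\|\Gamma_j\|_2^2$ is unbounded when $j-1>D/2$.

Let $n+1$ be the least $j\ge2$ for which $I_j$ is unbounded, and write $I=I_{n+1}$. Then $20\le n\le D+3$, and
$$\|\Gamma_j\|_\infty=O(1)\quad(1\le j\le n),\qquad\|\Gamma_{n+1}\|_\infty\le I. \tag{20}$$
Since $\hat G\ge-1$, we have $\Gamma_{n+1}(0)=I+O(1)$. The left side increases with $t$, so $I\to\infty$.

The function $G$ is radial, and it is bounded in $L^{3/2}$ by interpolation in Lemma 6(i). The spherical average of $e^{ik\cdot x}$ decays as $(|k||x|)^{-(D-1)/2}$, so Hölder's inequality gives $|\hat G(k)|\le C|k|^{-D/3}$. The divergence of $I$ therefore comes from arbitrarily small $k$, and
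$$\Gamma_{n+1}(x)=(1+o(1))I\quad\text{uniformly for }|x|\le2. \tag{21}$$

Finally, (19) and (20) give
$$\Bigl\|\sum_TT^{j-1}c_T*\Gamma_r\Bigr\|_\infty\le\begin{cases}O(1),&j+r\le n,\\ (j-1)!\,I+O(1),&j+r=n+1.\end{cases} \tag{22}$$
In the second case the bound becomes $o(I)$ if $T^{j-1}$ is replaced by $T^{j-3/2}$.

### 4.3 Derivatives with Respect to the Density

Derivatives are now taken with respect to $\log q=\ell_\emptyset$. Positivity of the coefficients in (15) gives $0\le\ell_A'\le1$. It also shows that, for fixed $t<t_c$, each derivative of $\ell_A(x)$ is bounded uniformly in $A$ and $x$. Let $A$ be a union of $|A|\ge1$ balls with centers $a_j$ and radii at most one.

**Lemma 7.** For $1\le k<n$ we have $|\ell_A^{(k)}|\le C|A|^{(k-1)/2}$. For a path of $T$ steps,
$$1-\ell'(\omega)\le\sum_{i<T}(G*H)(x_i-x_T),\qquad|\ell^{(n)}(\omega)|\le C_0\,n!\,I\,T+o(I)\,T^{n/2},$$
where $C_0$ is an absolute constant.

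*Proof.* A superscript $A$ will mean that $A$ is forbidden in addition to $A(\omega)$. Put $Y=\ell-\ell^A$, and let $\omega y$ be the path $\omega$ extended to $y$. By (16), $Y(\omega)=\int(q-q^A)(\omega y)\,dy$. Define
$$\mathcal Qf(\omega)=\int(q^Af)(\omega y)\,dy,\qquad\mathcal Df(\omega)=\int((q-q^A)f)(\omega y)\,dy,\qquad\nu=\sum_{j\ge0}\mathcal Q^j\mathcal D .$$
The operator $\nu$ integrates over continuations $\omega'$ of $T\ge1$ steps. By (17), its density is nonnegative and at most $W(\omega')\min\{1,\sum_jH(y-a_j)\}$, where $y$ is the endpoint. Inside $\nu[\cdot]$ we write $L=|A|+|\omega|+T$. Splitting at $T=|A|^{1/(n-1)}$ and using (22) gives
$$\nu[T^{j-1}]\le C|A|^{j/(n-1)}\qquad(1\le j<n). \tag{23}$$

Write $q^{(k)}(\omega)=q(\omega)(\ell^{(k)}+N_k)$. Here $N_1=0$, and $N_k$ is a sum of products of at least two derivatives of $\ell$, of total order $k$. Differentiate the equation for $Y$ and iterate. The remainder vanishes since $\|c_T\|_1\to0$, and we obtain
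$$Y^{(k)}=\nu[\ell^{(k)}+N_k]+\sum_{j\ge1}\mathcal Q^j(N_k-N_k^A). \tag{24}$$
For $k=1$ this gives $0\le Y'\le\nu[1]$. Evaluating at a path with no steps proves the bound on $1-\ell'$.

We now prove by induction, for $2\le k<n$, both the bound on $\ell_A^{(k)}$ and
$$|Y^{(k)}|\le\nu\bigl[kT^{k-1}+C\sqrt L\,(T+\sqrt L)^{k-2}\bigr]. \tag{25}$$
Suppose these hold below order $k$, where $2\le k\le n$. Telescoping each product gives
$$|N_k-N_k^A|\le k|Y^{(k-1)}|+C\sum_{j=1}^{k-2}|Y^{(j)}|\,(|A|+|\omega|)^{(k-j-1)/2}.$$
Also $\sum_{j\ge1}\mathcal Q^j\nu[f(T,L)]=\nu[\sum_{r=1}^{T-1}f(r,L)]$. The last term of (24) is therefore bounded by $\nu[E_k]$, where
$$E_k=kT^{k-1}+CT\sqrt L\,(T+\sqrt L)^{k-3}.$$

Evaluate (24) at a path consisting of the single point $x$. Then $Y^{(k)}=-\ell_A^{(k)}(x)$, and $|N_k|\le CT^{(k-2)/2}$ can be absorbed in $E_k$. Thus
$$|\ell_A^{(k)}(x)|\le\nu[|\ell^{(k)}|]+S_k(|A|), \tag{26}$$
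where
$$S_k(v)=Cv^{(k-1)/2}\quad(k<n),\qquad S_n(v)=2\,n!\,I\,v+o(I)\,v^{n/2}.$$
For $k<n$ we have used (23) and $E_k\le C(T^{k-1}+T|A|^{(k-2)/2})$. For $k=n$ we have used (22) and $E_n\le nT^{n-1}+C|A|^{(n-2)/2}T^{n-3/2}$.

To close (26), introduce the bounded even function
$$\lambda(y)=\sum_{T\ge1}\int W(\omega)H(x_T-y)\,|\ell^{(k)}(\omega)|\,d\omega\qquad(x_0=0).$$
Taking $A=A(\omega)$ in (26) gives
$$|\ell^{(k)}(\omega)|\le S_k(T)+\sum_{i<T}\lambda(x_i-x_T). \tag{27}$$
Cutting the path at $x_i$, we find $\lambda\le\lambda_0+G_0*(G\lambda)*H$, where $\lambda_0=\sum_TS_k(T)\,c_T*H$. By Lemma 6,
$$\|\lambda\|_\infty\le\|\lambda_0\|_\infty+C_0\int G\lambda,\qquad\int G\lambda\le\int G\lambda_0+\varepsilon\|\lambda\|_\infty .$$
Hence $\|\lambda\|_\infty\le C_0(\|\lambda_0\|_\infty+\int G\lambda_0)$, with a new absolute constant.

For $k<n$ this is $O(1)$ by (22), so (27) gives $|\ell^{(k)}(\omega)|\le CT^{k-1}$. Inserting this in (26) and using (23) proves the bound on $\ell_A^{(k)}$. Then (24) gives (25), which completes the induction.

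For $k=n$, use $\sum_TTc_T\le G*G_0$, Lemma 6 and (22). They give $\|\lambda\|_\infty\le C_0\,n!\,I+o(I)$, and (27) finishes the proof. ∎

### 4.4 Proof of Proposition 3

Let $1\le|x|\le2$. Equation (18) may be differentiated term by term, since its terms have nonnegative coefficients in $t$. Put $U_k=\sum_{i=1}^T\ell^{(k)}(\omega_i)$. Then $0\le U_1\le T$, and Lemma 7 gives $|U_k|\le CT^{k-1/2}$ for $2\le k<n$. Therefore
$$W^{(n)}=W\,\bigl[U_1^n+U_n+O(T^{n-1/2})\bigr]. \tag{28}$$

By (22), the last term contributes $o(I)$ to $G^{(n)}(x)$. By (19) and Lemma 6, $\sum_TT^2c_T(x)\le\varepsilon$. Lemma 7 and (22) then show that $U_n$ contributes at most $\varepsilon\,n!\,I+o(I)$ in modulus.

For the first term we use
$$U_1^n\ge n!\sum_{0<i_1<\dots<i_n<T}\ \prod_{j=1}^n\ell'(\omega_{i_j}).$$
The chosen times cut $\omega$ into $n+1$ pieces $\omega^0,\dots,\omega^n$. By (17) and Lemma 7,
$$W(\omega)\prod_j\ell'(\omega_{i_j})\ge\prod_jW(\omega^j)\Bigl[1-{\sum}'H(x_a-x_b)-{\sum}''(G*H)(x_a-x_b)\Bigr].$$
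Here $\sum'$ runs over pairs with $a<i_j<b$ for some $j$, and $\sum''$ over pairs with $a<b=i_j$ for some $j$. The term 1 integrates to $\Gamma_{n+1}(x)$.

In each correction term we cut the path at $a$ and $b$. If the part between them has $r$ pieces, the two kinds of term are bounded by
$$[(\Gamma_rH)*\Gamma_{n+1-r}*G_0*G_0](x)\qquad(2\le r\le n+1),$$
$$[(\Gamma_r\,(G*H))*\Gamma_{n+1-r}*G_0](x)\qquad(1\le r\le n).$$
Each occurs at most $n$ times and has the form $[(\Gamma_rf_1)*f_2](x)$. For $r\le3$ we bound it by $\|f_2\|_\infty\int\Gamma_rf_1$. For $r\ge4$ we bound it by $\|\Gamma_r\|_\infty(f_1*f_2)(x)$. By (20), the result is $O(1)$ except in three cases:

- The first kind with $r=2$ is at most $(I+O(1))\int\Gamma_2H$.
- The first kind with $r=n+1$ is at most $I\,(H*G_0*G_0)(x)$.
- The second kind with $r=1$ is at most $(I+O(1))\int G\,(G*H)$.

Each of these is at most $\varepsilon I+O(1)$ by Lemma 6, where the second case uses $|x|\ge1$. Since $n\le D+3$, (21) and (28) give
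$$G^{(n)}(x)\ge(1-\varepsilon-o(1))\,n!\,I\longrightarrow\infty\qquad(t\uparrow t_c). \tag{29}$$
The bound is uniform for almost every $x$ in the shell. For fixed $t$, the function $m$ and its derivatives in $t$ are continuous in $x$, so (29) also holds at contact, $|x|=1$.

The virial theorem $P=\rho+B_2\rho^2g(1)$ is an identity of power series. If $R>q_c$, it gives
$$G(1)=q\Bigl(1-2\sum_{k\ge2}B_k(-q)^{k-2}\Bigr)$$
for all $t<t_c$. The right side is analytic at $q_c$, contradicting (29). Hence $R\le q_c\le1+\varepsilon$. ∎

## 5 Background

### 5.1 Rigorous Results

In our units, Lebowitz and Penrose [11] proved $R\ge0.144$ for repulsive potentials. Groeneveld's approach raises the constant to $0.237$; see [12,13] for this and later refinements. These lower bounds do not locate the leading singularities.

At positive fugacity, Michelen and Perkins [9] proved analyticity of the pressure for $z<e$. Göbel et al. [14] extended this for hard spheres to $z<(e/2+o(1))^{D/2}$. Their argument builds on Kondratiev, Kuna and Ohlerich [15] and rests on the near positivity of $\hat K$, which we also use. It treats a neighborhood of the positive axis, whereas Theorem 1 requires every direction away from the negative axis.

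The image of the unit disc under $\zeta\mapsto\zeta e^\zeta$ is the cardioid familiar from hard core models on trees. Bencs, Buys and Peters [16] showed that the limiting zero-free region for general graphs of large degree is strictly smaller than this cardioid. Proposition 2 reaches outside it, so it cannot follow from an argument that uses only a bound on the degree.

The corrections in Section 4 are of the type found in the lace expansion of Brydges and Spencer [17]. The point $z=-t_c$ is the repulsive core singularity studied in [18,19].

### 5.2 Scenarios for the Leading Singularity

The ring sum [6] and the Percus–Yevick solutions in higher dimensions [20,21] place the leading singularity on the negative axis. For $D=6,7,8$, the approximants of [3] were consistent either with this or with a conjugate pair close to that axis. In high dimension Theorem 1 allows both of these pictures, and it excludes leading singularities in any other part of the plane.

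## 6 Discussion

### 6.1 Position of the Leading Singularities

By Proposition 2, the functions $\rho_\Lambda(\zeta e^\zeta)$ are analytic and uniformly bounded in the interior of $\Omega$, which is connected. As $\Lambda$ grows, their Taylor coefficients at zero tend to those given by the Mayer series. Vitali's theorem gives an analytic limit $\rho(\zeta)$ with $|\rho(\zeta)-\zeta|\le2\eta$.

Let
$$\Omega'=\{\rho:\ |\rho|<1+\tfrac12D^{-6},\ |1+\rho|>2\theta\}.$$
For $\rho\in\Omega'$, Rouché's theorem gives a unique preimage $\zeta(\rho)$ within $3\eta$ of $\rho$. It is analytic in $\rho$, and its only zero is a simple one at $\rho=0$. So
$$\frac{dP}{d\rho}=\rho\,\frac{d\log z}{d\rho}=\rho\Bigl(1+\frac1{\zeta(\rho)}\Bigr)\zeta'(\rho)$$
is analytic on $\Omega'$. Since $\Omega'$ is simply connected, the series (1) continues analytically to all of it.

With Proposition 3 we obtain $1-2\theta\le R\le1+\varepsilon$. Every point of $|\rho|=R$ with $|1+\rho|>2\theta$ lies in $\Omega'$ and is therefore regular. Taking $2\theta<\delta$ proves Theorem 1(a).

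### 6.2 Ratio Analysis

We use the classical interpolation of coefficients by an entire function, which underlies Fabry's theorem [22]. In this subsection $C$ is an absolute constant and $\theta$ is small.

Put $a_k=(-R)^kB_k$ and $\alpha=D^{-7}$. The function $f(u)=P(-Ru)=\sum a_ku^k$ is analytic for $|u|<1$, and also for $|u|\le e^\alpha$ with $|\arg u|\ge3\theta$. Define
$$F(\xi)=\frac1{2\pi i}\int f(u)\,u^{-\xi-1}\,du .$$
The contour runs radially from $e^{\alpha-3i\theta}$ to the circle $|u|=e^{-\tau}$, along that circle through the positive axis, and radially out to $e^{\alpha+3i\theta}$. The function $F$ is entire, real on the real axis, and independent of $\tau>0$. It satisfies
$$a_k=F(k)+O(e^{-\alpha k}),\qquad |F(\xi)|\le C_{\tau,f}\,e^{\tau\operatorname{Re}\xi+3\theta|\operatorname{Im}\xi|}\quad(\operatorname{Re}\xi\ge0). \tag{30}$$

Let $N$ be large and in the sequence of Theorem 1(b), so that $|F(N)|=e^{o(N)}$. Put $r=\alpha N$. Since $\tau$ is arbitrary,
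$$\log|F(\xi)/F(N)|\le37\theta r\qquad(|\xi-N|\le12r).$$
By Jensen's formula, $F$ has $m\le37\theta r$ zeros $\xi_j$ in $|\xi-N|\le4r$.

Let $p(\xi)=\prod_j(\xi-\xi_j)/(N-\xi_j)$, a real polynomial with $|p|\ge1$ on $|\xi-N|=12r$. By the maximum principle, $F=F(N)\,p\,e^{v}$ in $|\xi-N|<4r$, with $v(N)=0$ and $\operatorname{Re}v\le37\theta r$. The Borel–Carathéodory inequality gives $|v'|\le C\theta$ on $|\xi-N|\le2r$.

On the real axis, $p'/p=\sum_j\operatorname{Re}(x-\xi_j)^{-1}$. This is $\pi$ times the Hilbert transform of a positive measure of mass $m$, a sum of Poisson kernels and point masses. By the weak type $(1,1)$ inequality, the set where $|p'/p|>\sqrt\theta$ has measure at most $Cm/\sqrt\theta$. It has at most $m$ components, since their endpoints solve $p'=\pm\sqrt\theta\,p$. It therefore meets at most $C\sqrt\theta\,r$ of the intervals $[k,k+1]$.

Also $-\log|p(x)|\le\sum_j\log^+(4r/|x-\operatorname{Re}\xi_j|)$, and the right side has integral $8rm$. So $|p|\ge e^{-r/4}$ outside a set of measure at most $32m$.

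It follows that, for all but $C\sqrt\theta\,r$ of the integers with $|k-N|\le r$,
$$|F(k)|\ge e^{-r/3},\qquad\left|\frac{F(k+1)}{F(k)}-1\right|\le C\sqrt\theta .$$
At these orders the error in (30) is $O(e^{-r/2})$, so $|a_{k+1}/a_k-1|\le C\sqrt\theta$ for large $N$. Since $B_{k+1}/B_k=-a_{k+1}/(Ra_k)$ and $|R-1|\le2\theta$, choosing $\theta$ small in terms of $\delta$ proves Theorem 1(b). ∎

## 7 Conclusion

In all sufficiently high dimensions, the leading singularities of the hard sphere virial series are confined to a small neighborhood of $\rho=-1/(2B_2)$. The negative ratios seen at low order in [3] recur at arbitrarily high order, in windows whose length is proportional to the order.

We have not estimated $D_0$, and the proof does not reach the dimensions $D\le8$ tabulated in [3]. It also leaves open whether the leading singularity is unique and exactly real, and whether the signs alternate at every order $k\ge3$.

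## Appendix A Proof of Lemma 4

(i) For $|x|<2$, the set $V_0\cap V_x$ lies in a ball of radius $(1-|x|^2/4)^{1/2}$.

(ii) With $\nu=D/2$ we have $\hat K(k)=\Gamma(\nu+1)(2/|k|)^\nu J_\nu(|k|)$. The Bessel function is positive on $(0,\nu]$ and bounded by one. The negative part of $\hat K$ is thus at most $\Gamma(\nu+1)(2/\nu)^\nu=O(\sqrt D\,(2/e)^{D/2})$.

(iii) Take $k=D^6$. The density $K^{*k}$ is radial and log-concave, so it is a mixture of uniform densities on centered balls. Its first coordinate is log-concave with variance $k/(D+2)$, and hence has density at most $\sqrt{(D+2)/k}$. Balls of radius below $D^2$ therefore have total weight $O(D^{-1/2})$ in the mixture. A translation of length at most one changes the uniform density on any larger ball by at most $2/D$ in $L^1$. So $\|K^k(1-K)\|=O(D^{-1/2})$ on $L^\infty$.

If $(1+\zeta K)f=g$, then
$$f=\sum_{j<k}(-\zeta K)^jg+(-\zeta)^kK^kf,\qquad(1+\zeta)K^kf=K^kg+\zeta K^k(1-K)f .$$
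Since $|\zeta|^k\le e$ and $|1+\zeta|\ge\theta$, we obtain
$$\|f\|_\infty\le e(k+1/\theta)\|g\|_\infty+O(\theta^{-1}D^{-1/2})\|f\|_\infty .$$
This gives the bound for large $D$. The operator $K$ is compact on $L^\infty(\Lambda)$, so injectivity of $1+\zeta K$ implies invertibility. ∎
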